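\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ri}{{\mathrm{i}}}
\newcommand{\re}{{\mathrm{e}}}
\newcommand{\rd}{{\mathrm{d}}}
\newcommand{\bA}{{\mathbf{A}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\db}{{\bar\partial}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Critical Temperature and Specific Heat of the Ising Model with Holes of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use the zero modes of the dimer matrix to study the square-lattice Ising model with a periodic array of large holes of arbitrary shape. When the array is magnified by a factor $L$, the critical coupling exceeds Onsager's by $\mu_*/4L+o(1/L)$, where $\mu_*$ is the only real eigenvalue of a boundary value problem on the unit cell. The amplitude of the logarithmic divergence of the specific heat also converges, to a limit strictly below Onsager's. The shift is found in closed form in two cases. For small holes it is proportional to their logarithmic capacity, and for strips joined by narrow channels it obeys the law predicted by the network theory of Abraham, Macio{\l}ek and Vasilyev.
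\end{abstract}

\section{Introduction}
We take the ferromagnetic Ising model on the square lattice, with $K=J/k_{\rm B}T$ on every bond and $z=\tanh K$, and cut out a doubly periodic array of holes. Write points of the plane as $\zeta=x+\ri y$ and fix a sublattice $\Lambda\subset\mathbb Z^2$ of rank two. The holes are a finite nonempty family of disjoint closed topological discs in the torus $\TT=\mathbb C/\Lambda$, and $\Omega$ is their complement. Their boundaries are assumed to be chord-arc curves: the shorter arc between two points is at most a constant times their distance. All polygons and Lipschitz curves qualify. For integer $L$ we delete each site $v$ for which $v/L$ lies in a hole, together with its bonds. The resulting lattice has a unit cell of area $V=L^2|\TT|$ and a critical coupling $K_c(L)$. Without holes the critical values are $K_0=\frac12\ln(1+\sqrt2)$ and $z_0=\sqrt2-1$.

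Au-Yang and Perk \cite{AP1,AP2} obtained the free energy and the critical temperature for rectangular holes that are separated, within each row, by strings one spin wide. Their solution depends on a single bond joining neighboring strips in each period. Point defects had been treated in \cite{AFF}. For general holes the critical point is the root of a determinant \cite{CD,Li}, but the order of this determinant grows with the cell. Here we remove the restrictions on shape and arrangement, for equal horizontal and vertical couplings and to leading order in $L$.

The answer involves the $\Lambda$-periodic solutions of
\begin{equation}
\db f=\tfrac12\mu\bar f\quad\text{in }\Omega,\qquad f^2n\ge0\quad\text{on }\partial\Omega,
\label{bvp}
\end{equation}
where $\db=\frac12(\partial_x+\ri\partial_y)$ and the complex number $n$ is the unit normal pointing into the hole. The precise meaning of the boundary condition is as follows. Let $\varphi$ map $|\xi|>1$ conformally onto the exterior of one hole in the plane, fixing $\infty$. We require, for each hole, that
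\begin{equation}
\tilde f=(f\circ\varphi)\sqrt{\varphi'}\ \text{ is continuous up to }|\xi|=1,\text{ and there }\ \xi\tilde f^{\,2}\le0.
\label{bc}
\end{equation}
The inequality is equivalent to $\xi\tilde f=-\overline{\tilde f}$, so the solutions form a real vector space. With the notation $\langle u\rangle=|\TT|^{-1}\int_\Omega u$, we shall prove four results.

\medskip\noindent{\bf(A)} Problem (\ref{bvp}) has a nonzero solution for exactly one real $\mu=\mu_*$. This number is positive, its solution space has dimension two, and
\begin{equation}
K_c(L)=K_0+\frac{\mu_*}{4L}+o(L^{-1}).
\label{A}
\end{equation}

\noindent{\bf(B)} For large $L$ the specific heat per spin, in units of $k_{\rm B}$, is $-\mathcal A_L\ln|K-K_c(L)|+O(1)$ as $K\to K_c(L)$. There are solutions $f_1,f_2$, unique up to sign, with $\langle f_1^2\rangle=1$ and $\langle f_2^2\rangle=-1$. In terms of Onsager's amplitude $\mathcal A_0=8K_0^2/\pi$,
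\begin{equation}
\lim_{L\to\infty}\frac{\mathcal A_L}{\mathcal A_0}
=\frac{|\TT|}{|\Omega|}\,\frac{\langle\Im\bar f_1f_2\rangle^2}{|\langle\Im f_1f_2\rangle|}\in(0,1).
\label{B}
\end{equation}

\noindent{\bf(C)} Suppose instead that each cell of $L\Lambda$ contains one hole $\ell\mathcal D$, where $\mathcal D$ has a chord-arc boundary and logarithmic capacity $r$. If $\ell\to\infty$ and $\ell/L\to0$ in any manner, then
\begin{equation}
K_c-K_0\sim\frac{\pi\ell r}{2V}.
\label{C}
\end{equation}

\noindent{\bf(D)} Let the cell be a $d_1\times d_2$ rectangle, with one rectangular hole leaving horizontal and vertical channels of width $w$. Then, as $w\to0$,
\begin{equation}
\sinh\big(2d_1\mu_*\re^{-\mu_*w}\big)\,\sinh\big(2d_2\mu_*\re^{-\mu_*w}\big)\to1.
\label{D}
\end{equation}

For $d_1=d_2$, (\ref{D}) is the relation $L_c\tau\re^{-M\tau}=\frac12\ln(1+\sqrt2)$ between the critical channel length, the channel width and the surface tension $\tau\simeq\mu_*/L$. It was obtained in \cite{AMV,AMSV} by treating the junctions as single spins and the channels as independent bonds. Similarly, (\ref{C}) can be anticipated from the small-particle expansion of \cite{BE}. We know of no earlier derivation of either from the lattice model.

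Several tools are borrowed. The primitive of the square of a lattice fermion and its subharmonicity are due to Smirnov \cite{Sm}, and were applied to periodic zero modes by Chelkak \cite{Ch}. The contraction property behind our sum rule was used by Lis \cite{Lis}. The analysis of massive boundary value problems by conformal pullback, the similarity principle and comparison of primitives follows Park \cite{Pa}, who treats simply connected domains with the mass prescribed. In our problem the mass is the unknown.

\section{Mathematical Details}
Throughout, $C$ and $c$ denote positive constants independent of $L$ and $\ell$. Sums of periodic quantities run over one cell.

\subsection{Dimer Matrix}
We keep the deleted sites as isolated vertices. The four ports $R,U,L,D$ of a site are numbered $j=0,1,2,3$, so that port $j$ of $v$ points to $v+\ri^j$. Vectors are extended to all integers $j$ by $b_{j+4}(v)=-b_j(v)$. The real antisymmetric matrix built from (9)--(11) of \cite{AP2} is then $\bA=\mathbf D-\mathbf E$, where
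\begin{equation}
(\mathbf D^{-1}a)_j=a_{j+1}+a_{j+2}+a_{j+3},\qquad
(\mathbf Eb)_j(v)=z_j(v)\,b_{j-2}(v+\ri^j).
\label{DE}
\end{equation}
Here $z_j(v)=z$ if the bond is present and $z_j(v)=0$ otherwise. The Fourier transform $\bA(k)$ acts on periodic vectors and has an extra factor $\exp(\ri k\cdot\ri^j)$ in $\mathbf E$, the dot denoting the scalar product in the plane. Apart from an analytic term, the reduced free energy per unit area is
\begin{equation}
\frac12\int\frac{\rd^2k}{(2\pi)^2}\ln\det\bA(k),
\label{free}
\end{equation}
integrated over the Brillouin zone of the cell.

Put $\omega=\re^{\ri\pi/4}$. In the variables $\omega^{-j}a_j$, the matrix $\bA\mathbf D^{-1}$ is the Kac--Ward matrix, and $\det\mathbf D=1$. For large $L$ our lattice has one infinite component, whose faces are all bounded. Any finite components only contribute a positive factor to the determinant. Theorem 1.1, Proposition 2.1 and Lemma 4.2 of \cite{CD} therefore give two facts: $\det\bA(k)>0$ for all $k\ne0$ in the zone, and $\det\bA(0)=0$ exactly when $K=K_c$.

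From now on $z=\tanh K_c$ and $\eps=z-z_0$. By antisymmetry the real periodic solutions of $\bA b=0$, which we call zero modes, form a space of even dimension, at least two. For a zero mode we write $a=\mathbf Db=\mathbf Eb$. Both $a$ and $b$ vanish on deleted sites.

\subsection{Sum Rule and Conserved Current}
The sequences $\omega^j$ and $\omega^{3j}$ are eigenvectors of $\mathbf D^{-1}$, with eigenvalues $\ri/z_0$ and $\ri z_0$. Hence there are complex numbers $F(v),G(v)$ with
\begin{equation}
b_j=\Re(F\omega^j)+z_0\Re(G\omega^{3j}),\qquad
a_j=z_0\Im(F\omega^j)+\Im(G\omega^{3j}),
\label{FG}
\end{equation}
and at every site
\begin{equation}
\sum_{j=0}^3(a_j^2-z^2b_j^2)=2(1-z^2z_0^2)|G|^2-2(z^2-z_0^2)|F|^2.
\label{site}
\end{equation}
Summing over the cell and using $a=\mathbf Eb$, we find
\begin{equation}
2(z^2-z_0^2)\sum|F|^2=2(1-z^2z_0^2)\sum|G|^2+z^2\sum_{z_j(v)=0}b_j(v)^2 .
\label{sumrule}
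\end{equation}
Thus $\eps\ge0$, and $F$ determines the zero mode. Summing instead with a finitely supported weight $\chi\ge0$ gives
\begin{equation}
z^2\sum_{v,j}[\chi(v+\ri^j)-\chi(v)]\,b_j(v)^2+2(z^2-z_0^2)\sum_v\chi|F|^2\ge0.
\label{ineq}
\end{equation}

Next define
\begin{equation}
I_j(v)=a_j(v)b_j(v)=-z_j(v)\,b_j(v)\,b_{j+2}(v+\ri^j).
\label{I}
\end{equation}
This current changes sign when the bond is reversed, and $\sum_jI_j(v)=0$ because $\mathbf D$ is antisymmetric. Consequently
\begin{equation}
\sum_{v,j}[\chi(v+\ri^j)-\chi(v)]\,I_j(v)=0.
\label{cons}
\end{equation}
It also follows that there is a function $H$ on the faces such that $I_j(v)$ is the value of $H$ to the right of the bond minus its value to the left. This $H$ is a periodic function plus a linear one.

\section{Method of Comparison}
Our first task is to show that
\begin{equation}
\eps\le C/L .
\label{apriori}
\end{equation}
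Choose a smooth closed disc $P\subset\TT$ with all holes in its interior. In the full lattice, merge the unit faces centered in each copy of $LP$ into one large face. For large $L$ this face is bounded by a simple polygon, the remaining unit faces are connected, and the new lattice is a subgraph of ours. By Griffiths' inequality its critical coupling is at least $K_c(L)$. It is therefore enough to prove (\ref{apriori}) for the new lattice, and we may assume $\eps>0$.

Take a nonzero zero mode and go counterclockwise around any face, through sites $v_{t+1}=v_t+\ri^{j_t}$ with $|j_{t+1}-j_t|\le1$. Put
\[
c_t=b_{j_t}(v_t),\qquad c'_t=b_{j_t+2}(v_{t+1}),\qquad Y_t=(b-a)_{j_t}(v_t).
\]
One circuit raises $j_t$ by 4 and so reverses the sign of $Y_t$. From (\ref{DE}) we have $(b-a)_j=(b+a)_{j+1}$ at every site, while $a_j=0$ for the ports pointing into the face. Hence $Y_{t+1}=(b+a)_{j_t+2}(v_{t+1})$. Writing $I_t$ for the current on the $t$th bond, we obtain
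\begin{equation}
Y_t=c_t+zc'_t,\qquad Y_{t+1}=c'_t+zc_t,\qquad I_t=-zc_tc'_t .
\label{Y}
\end{equation}
If all $I_t$ were negative, all $Y_tY_{t+1}$ would be positive, which the sign reversal forbids. So \emph{every face has a neighbor on which $H$ is at least as large}.

Solving (\ref{Y}) gives $I_t=\varkappa\,[z(Y_t^2+Y_{t+1}^2)-(1+z^2)Y_tY_{t+1}]$, with $\varkappa=z/(1-z^2)^2$. On a unit face $Y_4=-Y_0$, so that $\sum Y_tY_{t+1}\le2^{-1/2}\sum Y_t^2$. Since
\[
2z-2^{-1/2}(1+z^2)=2^{-1/2}\eps\,(z_0^{-1}-z)\ge\eps ,
\]
we have on every unit face
\begin{equation}
\sum_tI_t\ \ge\ \eps\varkappa\sum_tY_t^2\ \ge\ \frac\eps4\sum_t|I_t| .
\label{sub}
\end{equation}
If $H$ were periodic, it would attain its maximum on a unit face. Then (\ref{sub}) would force $Y=0$ on that face, and successively on all unit faces, giving $b=0$. We can therefore scale $b$ so that the linear part of $H$ is $e\cdot v/L$ for a unit vector $e$.

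We compare $H$ with a smooth function $\psi$ such that $\psi-e\cdot\zeta$ is $\Lambda$-periodic, $\psi$ is constant with negative outward derivative on the boundary of each copy of $P$, and
\begin{equation}
\Delta\psi\le M|\nabla\psi|-c\quad\text{outside }P
\label{psi}
\end{equation}
for some constant $M$. To construct it, modify $e\cdot\zeta$ in a small disc so as to create a nondegenerate maximum, a nondegenerate saddle and no other critical point. Compose with a diffeomorphism of $\TT$, isotopic to the identity, that maps $P$ onto a small superlevel disc around the maximum. A further diffeomorphism supported near the saddle makes $\Delta\psi<0$ there, and (\ref{psi}) follows by compactness. For $e'$ close to $e$, add a function of slope $e'-e$ that is constant near each copy of $P$ and depends linearly on $e'-e$. Then (\ref{psi}) survives with $c$ halved. Finitely many such families cover all directions, so $M$, $c$ and the bounds on the derivatives of $\psi$ can be taken independent of $e$.

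Give each unit face the value of $\psi$ at its center divided by $L$, and each large face the boundary value of $\psi$. The periodic function $H-\psi$ cannot have its maximum on a large face, since some neighbor has $H$ at least as large and $\psi$ smaller. On a maximizing unit face we have $I_t\le\delta_t$, where the $\delta_t$ are the four increments of the smooth function $\psi$ over a step $1/L$. This remains true next to a large face, because $\psi$ exceeds its boundary value just inside $P$. The function $I-\eps|I|/4$ is increasing, so (\ref{sub}) implies $\sum\delta_t\ge(\eps/4)\sum|\delta_t|$. Taylor expansion with central differences now gives, for large $L$,
\[
\tfrac12\eps L|\nabla\psi|\le\Delta\psi+O(1/L)<M|\nabla\psi| .
\]
Hence $\eps L<2M$. This proves (\ref{apriori}), also in the setting of (C), where the hole eventually fits inside a fixed $P$.

\section{Continuum Limit by Subtraction}
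Let $\ell$ denote the magnification of the holes, so that $\ell=L$ except in (C). We normalize zero modes by $\sum|F|^2=V$.

\subsection{Fourier Estimate}
As in \cite{AFF,AP2}, we compare $\bA$ with the matrix $\bA_0$ of the full lattice at the same $z$. The vector $g=\bA_0b$ has $g_j(v)=-zb_{j-2}(v+\ri^j)$ on missing bonds and vanishes on the others. It is thus supported within distance 1 of the hole boundaries, and (\ref{sumrule}) gives
\begin{equation}
\sum g^2+\sum|G|^2\le C\eps L^2 .
\label{gG}
\end{equation}
By the chord-arc condition, a disc of radius $\rho$ with $1\le\rho\le CL$ contains at most $C\min(\rho,\ell)$ sites of the support of $g$.

Write $b(v)=\sum_k\hat b(k)\re^{\ri k\cdot v}$, summed over the $V$ reciprocal vectors of $L\Lambda$ in $(-\pi,\pi]^2$. The $4\times4$ symbol of $\bA_0$ has Onsager's determinant
\[
(1-2z-z^2)^2+2z(1-z^2)(2-\cos k_x-\cos k_y)\ge c(\eps^2+|k|^2).
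\]
At $\eps=0$, $k=0$ the symbol has rank two, so its cofactors are $O(\eps+|k|)$. Therefore
\begin{equation}
|\hat b(k)|\le C|\hat g(k)|/|k|,\qquad k\ne0 .
\label{symbol}
\end{equation}
Let $b^\lambda$ be the part of $b$ with $\lambda/2<|k|\le\lambda$. Take a triangular kernel $\eta$ on $\mathbb Z^2$, supported in $|u|\le1/\lambda$, with $0\le\eta\le C\lambda^2$, whose Fourier series is nonnegative and is at least 1 for $|k|\le\lambda$. Then
\[
V\sum_{|k|\le\lambda}|\hat g(k)|^2\le\sum_{v,j}\sum_{u\in\mathbb Z^2}\eta(u)g_j(v)g_j(v+u)\le C\lambda^2\min(\lambda^{-1},\ell)\sum g^2 ,
\]
and hence
\begin{equation}
\sum|b^\lambda|^2\le C\min(\lambda^{-1},\ell)\,\eps L^2 .
\label{shell}
\end{equation}

For $\ell=L$, (\ref{apriori}) and (\ref{shell}) show that the modes with $|k|>\rho/L$ carry at most a fraction $C/\rho$ of $\sum|F|^2$. Regard $F(\ell\zeta)$ as a step function of $\zeta$. Every sequence of $L$ then has a subsequence along which
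\begin{equation}
2\eps\ell/z_0\to\mu,\qquad F(\ell\zeta)\to f(\zeta)\ \text{ in }L^2_{\rm loc},\qquad \eps L^2\le C\ell .
\label{conv}
\end{equation}
The limit vanishes on the holes and has $\langle|f|^2\rangle=1$. By (\ref{shell}) it lies in every Sobolev space of order less than $\frac12$, and so in $L^3(\TT)$.

\subsection{Limiting Equations}
In this subsection we use only (\ref{gG}) and (\ref{conv}). Let $\chi$ be a smooth complex function of compact support, evaluated at $v/\ell$, and put $b^\chi_j=\Re(\chi\omega^j)$. Then
\[
(\bA_0b^\chi)_j=-\Im\Big\{\Big[\eps\chi+\frac{z_0}{\ell}\big(\ri^j\partial\chi+\ri^{-j}\db\chi\big)\Big]\omega^j\Big\}+O(\ell^{-2}).
\]
We insert this and (\ref{FG}) into the identity $b\cdot\bA_0b^\chi=-g\cdot b^\chi$, for both $\chi$ and $\ri\chi$. The terms containing $G$ are negligible by (\ref{gG}). With $\gamma(v)=(2\ri z_0)^{-1}\sum_jg_j(v)\omega^j$, the result is
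\begin{equation}
\frac1{\ell^2}\sum_v\Big[F\,\db\chi+\frac{\eps\ell}{z_0}\bar F\chi\Big]=-\frac1\ell\sum_v\chi\gamma+o(1).
\label{weak}
\end{equation}
By the Cauchy--Schwarz inequality and (\ref{gG}), the right side is at most $C\|\chi\|_{L^2(\Gamma)}+o(1)$ in modulus, where $\Gamma$ is the union of the hole boundaries. Thus, as distributions,
\begin{equation}
\db f=\tfrac12\mu\bar f+\gamma_\infty\,\rd s,\qquad\gamma_\infty\in L^2(\Gamma),
\label{dist}
\end{equation}
where $\gamma_\infty\rd s$ is the weak limit of the measures $\ell^{-1}\sum\gamma(v)\delta_{v/\ell}$. In particular $f$ is smooth off the holes and satisfies the differential equation in (\ref{bvp}).

For real $\chi$ we have
\begin{align*}
\sum_j(\nabla\chi\cdot\ri^j)\,[\Re(F\omega^j)]^2&=2\Re(F^2\db\chi),\\
\sum_j(\nabla\chi\cdot\ri^j)\Re(F\omega^j)\Im(F\omega^j)&=2\Im(F^2\db\chi).
\end{align*}
Since the convergence in (\ref{conv}) is strong, we may divide (\ref{ineq}) and (\ref{cons}) by $\ell$ and pass to the limit. They give the real and the imaginary part of
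\begin{equation}
\int\big(f^2\,\db\chi+\mu\chi|f|^2\big)\ge0\qquad\text{for all }\chi\ge0 .
\label{quad}
\end{equation}
Here the support of $\chi$ is allowed to cross the hole boundaries.

\subsection{Boundary Condition}
Two known properties of chord-arc curves are needed. First, the Cauchy integral of an $L^2$ density belongs to the Smirnov class $E^2$ \cite{Da}, so its transform as in (\ref{bc}) converges in $L^2$ on the circles $|\xi|=\rho$ as $\rho\downarrow1$. Second, $\varphi$ extends to a H\"older continuous homeomorphism of the boundary, and near the circle
\begin{equation}
|\varphi'(\xi)|\le C(|\xi|-1)^{\alpha-1}
\label{holder}
\end{equation}
for some $\alpha>0$ \cite{Po}. Also $\sqrt{\varphi'}$ converges in $L^2$ on these circles, because the curve is rectifiable.

Near a hole, (\ref{dist}) expresses $f$ as the Cauchy integral of $\gamma_\infty\rd s$ plus a continuous function, since $\mu f\in L^3_{\rm loc}$. So $\tilde f$ has boundary values in the $L^2$ sense. Off the holes the integrand in (\ref{quad}) equals $\db(\chi f^2)$. Applying Green's formula outside the curve $\varphi(|\xi|=\rho)$ and letting $\rho\downarrow1$, we find
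\begin{equation}
\int\big(f^2\,\db\chi+\mu\chi|f|^2\big)=-\frac12\int_{|\xi|=1}(\chi\circ\varphi)\,\xi\tilde f^{\,2}\,|\rd\xi|
\label{green}
\end{equation}
for $\chi$ supported near that hole. Hence $\xi\tilde f^{\,2}\le0$ almost everywhere on the circle.

Continuity follows from the similarity principle \cite{Ve}. This states that $f\re^{-\sigma}$ is holomorphic, where $\sigma$ is the area Cauchy transform of the bounded function $\frac12\mu\bar f/f$ over the region considered. The function $\sigma$ is H\"older continuous, and so is $\sigma\circ\varphi$. By Privalov's theorem we can subtract from the latter a H\"older continuous holomorphic function so that the difference $\tilde\sigma$ is real on the circle. Then
\begin{equation}
\tilde f=\re^{\tilde\sigma}f_0,
\label{sim}
\end{equation}
where $f_0$ is holomorphic in an annulus and its $L^2$ boundary values obey $\xi f_0=-\bar f_0$. The reflection
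\begin{equation}
f_0(1/\bar\xi)=-\overline{\xi f_0(\xi)}
\label{refl}
\end{equation}
continues $f_0$ holomorphically across the circle. This proves (\ref{bc}).

Now start from two zero modes whose $F$'s are orthonormal over the reals. Strong convergence preserves orthonormality. We conclude that \emph{at every limit point $\mu$ of $2\eps L/z_0$, problem (\ref{bvp}) has at least two independent solutions.}

\section{Uniqueness of the Limit}
Let $f$ be a nonzero solution of (\ref{bvp}) for any real $\mu$. By the similarity principle its zeros in $\Omega$ are isolated and have positive index, and (\ref{sim}) and (\ref{refl}) hold near each hole. Let $\nu$ be the winding number of $f$ along a counterclockwise curve close around a hole. Then $f_0$ winds $\nu$ times just outside the circle and, by (\ref{refl}), $-1-\nu$ times just inside. It therefore has $2\nu+1$ zeros on the circle, so $\nu\ge0$. On the other hand, periodicity implies that the number of zeros in $\Omega$ is minus the sum of the $\nu$'s. Hence
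\begin{equation}
f\ne0\text{ in }\Omega,\text{ and each }\tilde f\text{ has exactly one zero on }|\xi|=1.
\label{zeros}
\end{equation}
Formula (\ref{green}) on the torus, with $\chi=1$ and summed over the holes, now shows that $\mu>0$.

For two solutions $f,f'$ with the same $\mu$, the quantity $\db(ff')=\mu\Re(\bar ff')$ is real, so the form $\Re(ff'\rd\zeta)$ is closed. It vanishes along the hole boundaries, since $\xi\tilde f\tilde f'$ is real there. It thus has a primitive $h$ on the plane, continuous and constant on each hole, with
\begin{equation}
h_x-\ri h_y=ff',\qquad\Delta h=2\mu\Re(\bar ff'),\qquad
\partial_\rho(h\circ\varphi)\big|_{\rho=1}=\xi\tilde f\tilde f',
\label{h}
\end{equation}
where $\rho=|\xi|$. The holes contribute nothing when Stokes' formula is applied to a cell. It follows that $h-\Re(\langle ff'\rangle\zeta)$ is periodic. It follows also that the mean Jacobian of two such primitives equals the Jacobian of their linear parts:
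\begin{equation}
\big\langle\Im(\bar q_1q_2)\big\rangle=\Im\big(\overline{\langle q_1\rangle}\langle q_2\rangle\big),
\label{jac}
\end{equation}
whenever $q_1$ and $q_2$ are products of two solutions.

We need the following form of Hopf's lemma. Let $u$ be periodic, smooth in $\Omega$ and constant on each hole, with each $u\circ\varphi$ of class $C^1$ up to the circle. \emph{If $\Delta u>-B|\nabla u|$ in $\Omega$ for a constant $B\ge0$, then for some hole $\partial_\rho(u\circ\varphi)<0$ on the entire circle.}

Indeed, $u$ has no local maximum in $\Omega$, so its maximum is attained only on holes. Near one of these, (\ref{holder}) shows that $\tilde u=u\circ\varphi$ obeys $\Delta\tilde u>-\tilde B(\rho)|\nabla\tilde u|$, with $\tilde B=C(\rho-1)^{\alpha-1}$ integrable. Define a radial function by $U(1)=0$ and $U'(\rho)=\rho^{-1}\exp\int_1^\rho\tilde B$, so that $\Delta U=\tilde B|\nabla U|$. For $\delta>0$, the function $\tilde u+\delta U$ has positive Laplacian at each of its critical points, and so has no interior maximum. For small $\delta$ its maximum over a fixed annulus is therefore attained on the whole inner circle. There $\partial_\rho\tilde u\le-\delta$, as claimed.

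As a first application, let $f$ and $f'$ be nonzero. If $\langle ff'\rangle$ vanished, then $h$ in (\ref{h}) would be periodic and would satisfy the hypothesis with $B=2\mu+1$. The conclusion would contradict the boundary zero in (\ref{zeros}). Hence
\begin{equation}
\langle ff'\rangle\ne0 .
\label{nonzero}
\end{equation}
The real-linear map $f'\mapsto\langle ff'\rangle$ is thus injective, so the solution space has dimension at most two. Also $\langle f^2\rangle$ determines $f$ up to sign, as one sees by applying (\ref{nonzero}) to $f+f'$ and $f-f'$. When the dimension is two, the map $f\mapsto\langle f^2\rangle$ has an invertible differential at each $f\neq0$. Its image is then open in $\mathbb C\setminus\{0\}$, and it is closed there by homogeneity, so $\langle f^2\rangle$ takes every nonzero value.

As a second application, suppose that nonzero solutions exist for two values $\mu<\mu'$, and that one of the two spaces has dimension two. Choose solutions $f$ for $\mu$ and $f'$ for $\mu'$ with $\langle f^2\rangle=\langle f'^2\rangle$, and let $h,h'$ be the primitives belonging to $f^2,f'^2$. Then $u=h'-h$ is periodic, and
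\[
\Delta u=2\mu'|\nabla h'|-2\mu|\nabla h|>-2\mu|\nabla u| .
\]
The lemma gives $|\tilde f|^2-|\tilde f'|^2<0$ on a whole circle, which fails at the zero of $\tilde f'$.

Any limit point of $2\eps L/z_0$ is therefore the only real value $\mu_*$ for which (\ref{bvp}) has a nonzero solution, and the whole sequence converges to it. Since $\rd z/\rd K=1-z_0^2=2z_0$ at $K_0$, this proves (A).

\section{Specific Heat}
The solutions $f_1,f_2$ of (B) exist by section 5. For large $L$ the space of zero modes has dimension exactly two, since three orthonormal modes would give three independent solutions in the limit. By section 4 we can choose a basis $b^1,b^2$ whose $F$'s converge to $f_1,f_2$.

Put $\delta K=K-K_c(L)$. Taking the Schur complement on the kernel gives
\[
\det\bA(k)=c_L\det\mathbf M+O(|\delta K|^3+|k|^3)
\]
with $c_L\ne0$, where $\mathbf M$ is the $2\times2$ matrix of first-order perturbation theory,
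\begin{equation}
\mathbf M_{\alpha\beta}=\frac1{z_0V}\sum_{v,j}\Big[\frac{1-z^2}{z}\,\delta K+\ri\,(k\cdot\ri^j)\Big]b^\alpha_j(v)\,a^\beta_j(v).
\end{equation}
Its $\delta K$ part is antisymmetric and its $k$ part is symmetric. Hence $\det\mathbf M=t_L\delta K^2+Q_L(k)$, with $Q_L$ a real quadratic form. Writing $k=k_x+\ri k_y$ and using (\ref{FG}) and (\ref{gG}), we get
\[
\mathbf M_{\alpha\beta}\to4\,\delta K\,\langle\Im\bar f_\alpha f_\beta\rangle+\ri\Im\big(k\langle f_\alpha f_\beta\rangle\big).
\]
With $W=\Im\bar f_1f_2$ and $p=\langle f_1f_2\rangle$, this means
\begin{equation}
t_L\to16\langle W\rangle^2,\qquad Q_L(k)\to k_y^2+(\Im kp)^2,\qquad\det Q_L\to(\Im p)^2 .
\label{tQ}
\end{equation}
By (\ref{zeros}), no nontrivial real combination of $f_1$ and $f_2$ vanishes anywhere in $\Omega$. So $W$ has no zero, and we choose the sign of $f_2$ to make it positive. Taking $q_2=f_1f_2$ and $q_1=f_1^2$ or $f_2^2$ in (\ref{jac}), we find
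\begin{equation}
\Im p=\langle|f_1|^2W\rangle=\langle|f_2|^2W\rangle>0 .
\label{Imp}
\end{equation}

Thus $\det\mathbf M$ is a positive definite form in $(\delta K,k)$ for large $L$. The higher terms change $\partial_K^2\ln\det\bA$ by $O(1/(|\delta K|+|k|))$, which has a bounded integral, and $\det\bA$ has no other zero. The second derivative of (\ref{free}) is therefore
\[
-\frac{t_L}{2\pi\sqrt{\det Q_L}}\ln|\delta K|+O(1).
\]
We multiply by $K_c^2$ and divide by the density of spins, which tends to $|\Omega|/|\TT|$. With (\ref{tQ}) this gives the limit in (\ref{B}).

Finally, $|f_1|^2+|f_2|^2-2W=|f_2-\ri f_1|^2$. This does not vanish identically, because $\ri f_1$ violates (\ref{bc}). So (\ref{Imp}) and the Cauchy--Schwarz inequality give
\[
\Im p>\langle W^2\rangle\ge\frac{|\TT|}{|\Omega|}\langle W\rangle^2>0,
\]
which completes the proof of (B).

\section{Critical Temperature in Closed Form}
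\subsection{The case of small holes}
In the setting of (C), let $F_0$ be the mean of $F$ over the cell. Summing (\ref{shell}) over dyadic $\lambda$ and using (\ref{apriori}), we have
\[
\sum|F-F_0|^2\le C\ell L\ln(L/\ell)=o(V).
\]
Along a subsequence, therefore, $F_0\to f_\infty$ with $|f_\infty|=1$. For constant $\chi$, summed over one cell, (\ref{weak}) holds with no error term:
\begin{equation}
\eps V\bar F_0=-z_0\sum_v\gamma(v).
\label{zeromode}
\end{equation}
The sum has at most $C\ell$ nonzero terms, so (\ref{gG}) gives $\eps L^2\le C(\ell\eps L^2)^{1/2}$. Hence $\eps L^2\le C\ell$ and $\sum|g|\le C\ell$. Now (\ref{shell}) and (\ref{symbol}) yield
\[
\sum|b^\lambda|^2\le C\ell/\lambda,\qquad\max|b^\lambda|\le C\lambda\ell .
\]
On the scale $\ell$, the first bound makes the high frequencies small in $L^2$, and the second makes the remaining part bounded and equicontinuous. So (\ref{conv}) holds along a subsequence, with $\mu=0$. By sections 4.2 and 4.3, $f$ is holomorphic outside $\mathcal D$ and obeys (\ref{bc}).

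Splitting the frequencies at $|k|=\delta/\ell$ shows, for every $\delta>0$, that $f-f_\infty$ is a function bounded by $C\delta$ plus a function in $L^2(\mathbb C)$. The mean value property then gives $f\to f_\infty$ at infinity.

By the definition of capacity we may take $\varphi(\xi)=r\xi+O(1)$, and then $\varphi'=r+O(\xi^{-2})$. Comparing Fourier coefficients in $\xi\tilde f=-\overline{\tilde f}$, we obtain
\begin{equation}
\tilde f=\sqrt r\,\big(f_\infty-\bar f_\infty/\xi\big),\qquad f=f_\infty-r\bar f_\infty/\zeta+O(\zeta^{-2}).
\end{equation}
By (\ref{dist}), $\int\gamma_\infty\rd s$ equals $\pi$ times the coefficient of $1/\zeta$. Thus (\ref{zeromode}) gives $\eps V/(z_0\ell)\to\pi r$ along every such subsequence, which is (\ref{C}).

For a disc $\ell r$ is the radius, and for a square it is $\Gamma(\frac14)^2/4\pi^{3/2}$ times the side. Since the disc has the least capacity for its area \cite{PS}, circular holes lower $T_c$ least, to this order, for a given number of spins removed per hole.

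\subsection{The case of narrow channels}
Let the hole be $[\frac w2,d_1-\frac w2]\times[\frac w2,d_2-\frac w2]$, and write $\mu=\mu_*$ and $m=\mu w$. Constants are now independent of $w$, and we pass to subsequences of $w\to0$ freely.

Take the solution with $\langle f^2\rangle=1/d_1$, and let $h$ be the primitive belonging to $f^2$ that vanishes on this hole. Then $h(\zeta+d_1)=h(\zeta)+1$ and $h(\zeta+\ri d_2)=h(\zeta)$. Uniqueness gives $\overline{f(\bar\zeta)}=\pm f(\zeta)$. The sign is $+$, since otherwise $h$ would decrease along the real axis.

Let $R\ge\frac12$ be the maximum of $|h|$ on the cell $[0,d_1]\times[0,d_2]$. By (\ref{zeros}) it is attained on the sides of the cell, which are the center lines of the channels. We have $|\Delta h|\le2\mu|\nabla h|$, and odd reflection in a wall preserves this inequality. The interior gradient estimate \cite{GT} therefore gives
\begin{equation}
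|f|^2=|\nabla h|\le C(1+m)R/w
\label{grad}
\end{equation}
at distance at least $w/4$ from the corners. We call the cross-sections at distance $w$ from a crossing of the center lines the end sections. On them $\|f\|^2\le C(1+m)R$, in the $L^2$ norm of the section.

In the channel $|y|<w/2$, problem (\ref{bvp}) reads
\[
f_x=\mathcal Lf\equiv-\ri f_y+\mu\bar f,\qquad f\in\re^{\mp\ri\pi/4}\mathbb R\ \text{ at }\ y=\pm w/2 .
\]
The operator $\mathcal L$ is self-adjoint for $\Re\int\bar ff'\rd y$, and the component of $f$ with eigenvalue $E$ varies as $\re^{Ex}$. Zero is never an eigenvalue: for $E=0$ the functions $\Re f\pm\Im f$ obey separate first-order linear equations, and each vanishes on one wall. The vertical channel is handled in the same way, through the rotation $f\mapsto\omega f(\ri\zeta)$.

We first show that $m\to\infty$. If $m$ stayed bounded, all eigenvalues would satisfy $|E|\ge c/w$. Then $h$ would vary by at most $CR\re^{-c/w}$ on the middle section of each channel. But it varies by 1 across a vertical channel, so $1\le CR\re^{-c/w}$. Moreover $h$ has no extremum inside the cross-shaped regions between the middle sections. Thus $R\le1+CR\re^{-c/w}\le2CR\re^{-c/w}$, which is impossible.

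For $m>1$, solving the eigenvalue equation shows that the only eigenvalues in $[-\mu,\mu]$ are $\pm\kappa$, where
\begin{equation}
\mu=q\coth qw,\qquad\kappa=q/\sinh qw\sim2\mu\re^{-m}.
\label{kappa}
\end{equation}
The eigenfunction for $-\kappa$ is $\cosh qy-\ri\coth(qw/2)\sinh qy$, and the map $f\mapsto\ri\bar f$ gives the one for $+\kappa$. After normalization, and up to signs and errors $o(1)$ in $L^2$, the eigenfunctions for $\mp\kappa$ are $(\phi_+\pm\phi_-)/\sqrt2$, with the wall layers
\[
\phi_\pm=\sqrt{2\mu}\;\re^{\mp\ri\pi/4}\,\re^{-\mu(w/2\mp y)} .
\]
By (\ref{h}), a layer of amplitude $A$ contributes $A^2(1+o(1))$ to the value of $h$ on its wall minus the value on the center line.

Two errors have to be controlled. On a section at distance $d\ge w$ from the end sections, the other modes have squared norm at most $CmR\re^{-2\mu d}$. Dropping them changes an integral of $f^2$ over any part of the section by
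\begin{equation}
O(mR\re^{-\mu d})=o(R).
\label{err}
\end{equation}
Near the crossings we use $\Delta f=\mu^2f$. The mean value formula on circles of radius $w/4$, together with (\ref{grad}), gives $|f|^2\le C\mu R\re^{-cm}$ on the center lines. So $h$ varies by only $o(R)$ along these lines within distance $2w$ of a crossing.

Put $X=-h(0)$, and note that $\kappa w\to0$. In the horizontal channel the symmetry of $f$ excludes the mode $+\kappa$, and both walls have $h=0$. Hence $h(x)=-X\re^{-2\kappa x}+o(R)$ for $0\le x\le d_1$. At $x=d_1$ this gives
\begin{equation}
X(1-\re^{-2\kappa d_1})=1+o(R).
\label{hor}
\end{equation}

In the vertical channel $|x|<w/2$, put $s=y-d_2/2$. Reflection in the middle section exchanges the two modes, so their coefficients there have equal modulus. The wall layers consequently have amplitudes $A\cosh\kappa s$ and $A\sinh\kappa s$, up to signs. Let $h_1$ be the value of $h$ on the wall that carries the hyperbolic cosine; it is $0$ for the right wall and $-1$ for the left. Then
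\begin{equation}
h_1-h(\ri y)=A^2\cosh^2(\kappa s)\,(1+o(1))+o(R),\qquad0\le y\le d_2 .
\label{ver}
\end{equation}
Comparing the two walls at $s=0$ and using (\ref{err}), we also find
\begin{equation}
A^2(1+o(1))=1+2h_1+O(mR\re^{-\mu d_2/3}).
\label{mid}
\end{equation}

Suppose that $R\to\infty$. The two profiles show that $|h|\le X+o(R)$ on the sides of the cell, so $X/R\to1$. Then (\ref{hor}) forces $\kappa\to0$, after which (\ref{ver}) and (\ref{mid}) give $X=o(R)$, a contradiction. So $R$ is bounded, and (\ref{mid}) shows that $h_1=0$ and $A^2\to1$. By (\ref{ver}) at $y=0$, $\kappa$ is bounded and $X=\cosh^2(\kappa d_2/2)+o(1)$. Substituting this into (\ref{hor}), we see that every limit point of $\kappa$ satisfies
\begin{equation}
\tanh(\kappa d_2/2)=\re^{-\kappa d_1},\qquad\text{or}\qquad\sinh(\kappa d_1)\sinh(\kappa d_2)=1 .
\end{equation}
Together with (\ref{kappa}), this proves (D).

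\end{document}
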